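\documentclass[journal,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\vth}{\boldsymbol\theta}
\newcommand{\vnu}{\boldsymbol\nu}
\newcommand{\vmu}{\boldsymbol\mu}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{The Memory Cost of Fisher Information\\ in Flow Size Distribution Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flow sampling (FS) is the benchmark for estimating the flow size distribution. Its standing rests on comparisons with particular samplers and sketches, which leave open whether some other algorithm could learn far more from the same memory. We answer this question for all one-pass algorithms that must work under any interleaving of the flows. For every distribution on $\{1,\dots,W\}$ with positive entries and Shannon entropy $H$, matching the accuracy of $n$ sampled flows takes $n(H\pm O(\log(2+H)))$ bits as $n\to\infty$. To leading order, therefore, estimating the histogram costs as much as storing the size of every sampled flow, and a coded form of FS is optimal. For non-increasing distributions we find, to the same precision, the memory needed for any prescribed set of per-size variances. The lower bounds allow biased estimators, unlimited computation and the use of TCP flags and sequence numbers. They follow from a new bound on the Fisher information that a bit of state can carry. We also show that estimating the first $\tau$ entries of the profile of a stream to $\ell_1$ error $\varepsilon$ per distinct key takes $\Theta(\varepsilon^{-2}\tau\log\tau+\log u)$ bits over a universe of size $u$, which answers a question of Chen, Indyk and Woodruff.
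\end{abstract}

\section{Introduction}
\label{sec:intro}

A router cannot afford a counter for every flow that crosses it. The distribution of \emph{flow size}, the number of packets per flow, must therefore be estimated from a small summary of the traffic, and the choice of summary decides how accurate the estimate can be.

The first summaries to be analyzed were samples. Duffield et al.~\cite{DLT} and Hohn and Veitch~\cite{HV} showed that packet sampling is very hard to invert, and the latter drew attention to \emph{flow sampling} (FS), which keeps a random set of flows in full. Ribeiro et al.~\cite{RTYB} proposed Fisher information as the yardstick. Tune and Veitch~\cite{TV} used it to rank FS against packet sampling, its refinements by SYN flags and sequence numbers, Sample and Hold, and their own Dual Sampling. FS came first, apart from exceptional cases. They closed by asking for an optimal method, and how it would compare with FS.

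Samples compete with \emph{sketches}, such as the counter array of Kumar et al.~\cite{KSXW} and the histogram estimator of Ribeiro, Ye and Towsley~\cite{RYT}. A sketch may inspect every packet, so the resource which the two approaches have in common is memory. Tune and Veitch~\cite{TV2} asked which approach is inherently better, and later gave a hybrid whose statistical efficiency is within a constant factor of FS~\cite{VT}. These results concern specified methods, and do not exclude a much better one. There is room to expect one. FS records the individual sizes of the flows it samples, although only their histogram is wanted, and the histogram of $n$ sizes from a fixed range occupies just $O(\log n)$ bits.

Lower bounds for general algorithms come from the streaming literature, where the histogram is called the \emph{profile}~\cite{DM}. The strongest we know of are due to Chen, Indyk and Woodruff~\cite{CIW}. They find, up to constant factors and for the worst input, the space needed for a constant number of entries, and for the whole profile when the error is measured against the number of packets. They leave open the case of a growing number of entries with error measured against the number of flows. Their bounds do not describe the cost at a given distribution.

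Our main contribution is to determine that cost. At every distribution with positive entries and entropy $H$, an algorithm that is as accurate as $n$ sampled flows needs $n(H-O(\log(2+H)))$ bits, and a coded form of FS succeeds with $n(H+O(\log(2+H)))$ bits (Theorem~\ref{thm:entropy}). Thus $M$ bits are worth about $M/H$ sampled flows, and no use of them is worth more.

Our second contribution treats unequal demands on different sizes. For every non-increasing distribution we give a formula for the memory needed to attain any given list of variances (Theorem~\ref{thm:region}). The optimum is FS with counters that are abandoned when they exceed a cap. In particular, the frequency of a single size $k$ costs about $\E\log\min(K,k)$ bits per equivalent flow, where $K$ is the size of a typical flow. Theorem~\ref{thm:small} gives bounds which remain tight up to constant factors when the entropy is small. Finally, we settle the question left open in~\cite{CIW} (Theorem~\ref{thm:profile}).

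Several earlier ideas are used. Lu et al.~\cite{LMP} showed that $H$ bits per flow suffice to recover \emph{all} flow sizes from linear counters. For that task the converse is the source coding theorem, which says nothing about estimating a histogram. Pettie and Wang~\cite{PW} studied the ratio of entropy to Fisher information for cardinality sketches. Bounding Fisher information by message length and then applying the van Trees inequality is the method of~\cite{BHO,HLPS}. Our converse is closest to that of Hadar et al.~\cite{HLPS} for the correlation between two parties' data, and it uses a version of their device for shifting the base point. Liu~\cite{Liu} found a logarithmic penalty for one-way protocols in a related density estimation problem. Conditioning on an auxiliary variable to make the parties independent is familiar from~\cite{BJKS,RW}. The new ingredient is a construction that embeds a hard problem in an arbitrary distribution without losing the leading constant.

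Section~\ref{sec:framework} sets up the model. Section~\ref{sec:methods} describes the two forms of FS that give the upper bounds. Section~\ref{sec:fisher} bounds the Fisher information of an arbitrary algorithm, and Section~\ref{sec:compare} compares the two sides. Section~\ref{sec:profile} treats streams without protocol information, and Section~\ref{sec:conc} concludes.

\section{The Measurement Framework}
\label{sec:framework}

We write $[W]=\{1,\dots,W\}$, and $\log$ is to base 2. The letter $C$ denotes an absolute constant whose value may change.

\subsection{The Flow Model}

A measurement interval contains $N$ flows with distinct keys. Their sizes are independent copies of a variable $K$ with law $\vth=(\theta_1,\dots,\theta_W)$. As in~\cite{TV}, we assume that every $\theta_k$ is positive. The entropy is $H=-\sum_k\theta_k\log\theta_k$.

Each packet carries the key of its flow, a SYN flag marking the first packet, and a sequence number. Sequence numbers count packets modulo a fixed integer, starting from an independent uniform value in each flow. Nothing below changes if each flow is also followed by a FIN packet that is not counted in its size.

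An \emph{interleaving} is a rule, possibly random and dependent on the sizes, for merging the flows into one stream while keeping the order within each flow. We make no assumption about packet timing, so an algorithm must work for every interleaving.

\subsection{General Monitors}

An \emph{$M$-bit monitor} has a state in $\{0,1\}^M$. On each packet the new state is an arbitrary function of the old state, the packet and a random string $\omega$. The estimate $\hat\vth$ is an arbitrary function of the final state and $\omega$. The string $\omega$ is independent of the stream and is not charged to memory, so hash functions are free. The monitor may depend on $N$. Samplers with a bounded flow table, sketches and their hybrids are all monitors.

\subsection{The Price of Accuracy}

The Cram\'er-Rao bound for FS with $n$ sampled flows on average is $\theta_k(1-\theta_k)/n$~\cite{TV}. We omit the factor $1-\theta_k$ and take $\theta_k/n$ as the unit of accuracy, which can only strengthen the lower bounds. A \emph{demand} is a vector $\vnu\in[0,1]^W$ with $\max_k\nu_k=1$. It asks that size $k$ be estimated as well as it would be from $n\nu_k$ flows.

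\begin{defn}
\label{def:price}
A number $R$ is \emph{achievable} for $(\vth,\vnu)$ if there is a $\rho>0$ with the following property. For infinitely many $n$ there are an $N$ and a monitor of at most $Rn$ bits such that
\begin{equation}
\nu_k\,\E_{\vth'}(\hat\theta_k-\theta'_k)^2\le\theta_k/n,\qquad k\in[W],
\label{eq:goal}
\end{equation}
for every interleaving and every distribution $\vth'$ with $|\theta'_k-\theta_k|\le\rho\theta_k$ for all $k$. The \emph{price} $\Psi(\vth,\vnu)$ is the infimum of the achievable $R$.
\end{defn}

The price is measured in bits per equivalent sampled flow. Like the Cram\'er-Rao bound it is local: the monitor may be tuned to $\vth$ and need only work near it. It does not require unbiasedness. The uniform demand $\vnu=\one$ asks the monitor to match FS at every size. For general demands the relevant quantity will be
\begin{equation}
\Phi(\vth,\vnu)=\E\,\varphi(K),\quad \varphi(x)=\max_k\,\nu_k\log\min(x,k).
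\label{eq:Phi}
\end{equation}

\section{The Measurement Methods}
\label{sec:methods}

A flow table spends much of its memory on keys. We remove the keys and then store the counts in two different ways. All bounds in this section hold for every large $n$ and every $N\ge3n$.

\subsection{Flow Sampling without Keys}

As in~\cite{VT}, sampled flows are hashed to an array of cells. Cells that receive two SYN packets will simply be ignored. Fix $0<\alpha\le1/4$ and put
\[
\bar\nu_k=\max_{j\ge k}\nu_j,\qquad B_k=\lceil(1+4\alpha)n\bar\nu_k/\alpha\rceil,\qquad B=B_1.
\]
Each key is sent independently to cell $c\in[B]$ with probability $\alpha/N$ for each $c$, and otherwise is not sampled. This is possible since $\alpha B\le3n$. Let $C_k$ be the number of cells $c\le B_k$ which receive exactly one flow and whose flow has size $k$. With $\gamma=\alpha(1-\alpha/N)^{N-1}$, set
\[
\hat\theta_k=\min\{1,\,C_k/(\gamma B_k)\},
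\]
and $\hat\theta_k=0$ if $B_k=0$.

\begin{lem}
\label{lem:front}
With $\rho=\alpha$, this estimator satisfies (\ref{eq:goal}) with the right side multiplied by $(1+\alpha)/(1+2\alpha)$.
\end{lem}
\begin{IEEEproof}
Each cell $c\le B_k$ is counted with probability $\gamma\theta'_k$, so $C_k/(\gamma B_k)$ is unbiased. For two cells, the ratio of the joint probability to the product is
\[
\frac{(1-1/N)(1-2\alpha/N)^{N-2}}{(1-\alpha/N)^{2N-2}}\le\frac{1-1/N}{(1-\alpha/N)^2}\le1.
\]
The variance is therefore at most $\theta'_k/(\gamma B_k)$, and truncating at 1 cannot increase the error. Now use $\gamma\ge\alpha(1-\alpha)$ and $(1-\alpha)(1+4\alpha)\ge1+2\alpha$.
\end{IEEEproof}

Errors never exceed 1. Hence, for large $n$, (\ref{eq:goal}) is met by any monitor that recovers the $C_k$ except with probability $e^{-\Omega(n)}$.

\subsection{Coded Flow Sampling}

Let $\mathbf v$ be the vector of length $2B$ holding the SYN count and the packet count of each cell. The monitor keeps only $\mathbf{Av}$, where $\mathbf A$ is a random matrix over a prime field. Each packet adds one or two columns of $\mathbf A$ to the state. At the end, the monitor searches the likely values of $\mathbf v$ for one that agrees with its state. This is linear source coding, in the spirit of~\cite{LMP}.

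\begin{prop}
\label{prop:coded}
For every $\vth$, $\Psi(\vth,\one)\le H+C\log(2+H)$.
\end{prop}

\subsection{Capped Flow Sampling}

Here a cell is empty, dead, or live with a positive count. A SYN packet gives an empty cell the count 1 and kills any other cell. Any other packet increments a live cell. Cell $c$ is also killed when its count reaches a value $x$ with $B_x<c$. At the end, exactly $C_k$ cells hold the count $k$. Counts are stored in a variable-length code, so killing a cell releases memory.

\begin{prop}
\label{prop:capped}
For every $\vth$ and $\vnu$, $\Psi(\vth,\vnu)\le\Phi+C\log(2+\Phi)$, where $\Phi=\Phi(\vth,\vnu)$.
\end{prop}

Both propositions are proved in Appendix~\ref{app:methods}.

\section{The Fisher Information of a Monitor}
\label{sec:fisher}

The lower bounds use traffic in which each flow sends a burst of $X$ packets, pauses, and then sends $Y$ more. The unknown parameter will affect the law of $X+Y$, but neither that of $X$ nor that of $Y$. The monitor must therefore carry information about individual flows across the pause. A few flows, the \emph{probes}, depend on the parameter. Most of the others are \emph{decoys}, whose first bursts take the same values as those of the probes. Whatever the monitor remembers about a probe it must then also remember about a decoy.

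\subsection{An Inequality for Nested Tests}

For $j\ge2$ and $L\ge1$ define
\[
\lambda(j)=\max\{\log(j/e),\,0.7\},\qquad \Lambda(L)=\frac1L\sum_{j=2}^L\lambda(j).
\]
Then $\Lambda(2)=0.35$, and $L!\ge(L/e)^L$ gives
\begin{equation}
\Lambda(L)\ge\max\{\log L-3,\,0\}.
\label{eq:Lambda}
\end{equation}
The next lemma compares knowledge of an index $l\in[L]$ with the ability to decide whether $l=j$, given that $l\le j$.

\begin{lem}
\label{lem:nested}
Let $p$ be a distribution on $[L]$ with partial sums $F_j=p_1+\dots+p_j$. Omitting terms with $F_j=0$,
\[
\sum_{j=2}^L\lambda(j)\,F_j\Big(\frac{jp_j/F_j-1}{j-1}\Big)^2\le\sum_{l=1}^Lp_l\log(Lp_l).
\]
\end{lem}
\begin{IEEEproof}
Reveal the index by asking whether it equals $L,L-1,\dots,2$ in turn. By the chain rule for relative entropy, the right side is $\log e\cdot\sum_{j\ge2}F_j\,d(p_j/F_j\,\|\,1/j)$, where $d$ is binary relative entropy in nats. Put $g=(jr-1)/(j-1)$. It suffices to show that $d(r\|1/j)\ge\max\{\ln j-1,\frac12\}\,g^2$ for $r\in[0,1]$.

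Pinsker's inequality gives $d\ge2(1-1/j)^2g^2\ge g^2/2$. Next, $a\ln(a/b)\ge a-b$ gives $d\ge f(r):=r\ln(jr)-r+1/j$. Both $f$ and $f'$ vanish at $1/j$, and $f''(r)=1/r$ is decreasing. By Taylor's formula with integral remainder, $f(r)/g^2$ is decreasing in $r$. Its value at $r=1$ is $\ln j-1+1/j$.
\end{IEEEproof}

\subsection{Two-Burst Traffic}

A design specifies how the mass of $\vth$ is divided between probes and decoys.

\begin{defn}
A \emph{design} for $\vth$ consists of an integer $q\ge2$ and the following.
\begin{itemize}
\item A set $T\subseteq[W]$ of \emph{targets}. Each $t\in T$ has a height $b_t>0$, a positive integer $D_t\le t+1$, and a \emph{zone} $A_t\subseteq[W]$. The zone is an interval of $qD_t$ sizes with $t$ as an endpoint.
\item A finite family of \emph{groups} $z$. Each has a weight $w_z>0$, a target $t(z)$, and a set $S_z\subseteq[W]$ of $L_z\ge1$ sizes lying in an interval of $D_{t(z)}$ sizes.
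\end{itemize}
We require that for every $k$,
\begin{equation}
\sum_{z:\,k\in S_z}\frac{w_z}{L_z}+\sum_{t:\,k\in A_t}b_t\le\theta_k .
\label{eq:design}
\end{equation}
We write $G_t=\sum_{z:\,t(z)=t}w_z\Lambda(L_z)$.
\end{defn}

Targets with $G_t=0$ contribute nothing below, and we delete them together with their groups. Given $\mathbf s=(s_t)_{t\in T}$ with $|s_t|\le b_t$, we now define a law $P_{\mathbf s}$ for the class and the burst lengths $(X,Y)$ of a flow.

Consider a group $z$, and write $t=t(z)$ and $L=L_z$. Let $\sigma=1$ if $t$ is the left endpoint of $A_t$, and $\sigma=-1$ otherwise. List the numbers $k-\min S_z+1$, $k\in S_z$, as $x_1,\dots,x_L$, in decreasing order if $\sigma=1$ and in increasing order if $\sigma=-1$. They lie in $[D_t]$.
\begin{itemize}
\item The \emph{decoy class} $z$ has probability $w_z$. In it $X$ is uniform on $\{x_1,\dots,x_L\}$ and $Y=\min S_z-1$.
\item For $2\le j\le L$, the \emph{probe class} $(z,j)$ has outcomes $(l,i)$ with $1\le l\le j$ and $0\le i<q$. The outcome $(l,i)$ has
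\[
X=x_l,\qquad Y=t+\sigma iD_t-x_j,
\]
and probability $\beta_{zj}(1+s_te_ig_{jl}/b_t)$, where
\[
\beta_{zj}=\frac{b_tw_z\lambda(j)}{LG_t}.
\]
Here $e_0=1$ and $e_i=-1/(q-1)$ for $i>0$, while $g_{jj}=1$ and $g_{jl}=-1/(j-1)$ for $l<j$.
\end{itemize}
Always $X\ge1$ and $Y\ge0$. For probes the latter holds because $t\ge qD_t$ if $\sigma=-1$, and $x_j\le D_t-1\le t$ if $\sigma=1$. Since $\sum_ie_i=\sum_lg_{jl}=0$, the class probabilities do not depend on $\mathbf s$.

A probe has size $t+\sigma(iD_t+|x_l-x_j|)$. Within one class these sizes are distinct elements of $A_t$, and the size is $t$ exactly when $(l,i)=(j,0)$. The $\beta_{zj}$ belonging to $t$ sum to $b_t$. At $\mathbf s=\mathbf 0$ the probes of $t$ therefore put mass at most $b_t$ on each size in $A_t$. By (\ref{eq:design}) we can complete $P_{\mathbf s}$ with a residual class, having $Y=0$ and not depending on $\mathbf s$, so that $X+Y$ has law $\vth$ at $\mathbf s=\mathbf 0$. The law $\vth(\mathbf s)$ of $X+Y$ is affine in $\mathbf s$, and
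\begin{equation}
\frac{\partial\theta_t(\mathbf s)}{\partial s_t}=1,\qquad
|\theta_k(\mathbf s)-\theta_k|\le\theta_k\max_t\frac{|s_t|}{b_t}.
\label{eq:local}
\end{equation}

Draw $N$ flows independently from $P_{\mathbf s}$, with fixed keys. Send all first bursts in order of key, and then all second bursts and any FIN packets. Give packet $a$ of flow $f$ the sequence number $O_f-X_f+a$, where the $O_f$ are independent and uniform. The initial sequence numbers are then uniform and independent of the bursts, as the model requires.

Fix $\omega$ and $\mathbf O$. The state $Q$ at the pause is a function of $\mathbf X=(X_1,\dots,X_N)$. The packets after the pause are determined by $\mathbf Y$, so the estimate is a function of $(Q,\mathbf Y)$. Let $J_t(\mathbf s)$ be the Fisher information of $(Q,\mathbf Y)$ about $s_t$, with the other coordinates held fixed.

\subsection{The Information Bound}

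\begin{thm}
\label{thm:fisher}
Let $0<\eta<1$ and $|s_t|\le\eta b_t$ for all $t$. For every $N$ and every $M$-bit monitor,
\[
\sum_{t\in T}b_tG_tJ_t(\mathbf s)\le\frac{q\,M}{(q-1)(1-\eta)^2}.
\]
\end{thm}
\begin{IEEEproof}
We first move the base point to $\mathbf 0$. For small $\mathbf r$,
\[
P_{\mathbf s+\mathbf r}=(1-\eta)P_{\mathbf r/(1-\eta)}+\eta P_{\mathbf s/\eta}.
\]
Draw each flow from this mixture, and call it \emph{hidden} if it comes from the first component. Let $V_f$ record whether flow $f$ is hidden, its class, and the value of $X_f$ if it is not hidden. The law of $\mathbf V$ does not depend on $\mathbf r$. By data processing~\cite{Zamir}, $J_t(\mathbf s)$ is at most the Fisher information of $(Q,\mathbf Y,\mathbf V)$ about $r_t$ at $\mathbf r=\mathbf 0$. We work at $\mathbf r=\mathbf 0$ from now on. Given $\mathbf V$, the $2N$ variables $X_f,Y_f$ are then mutually independent.

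Let $\mathcal P_t$ be the set of hidden probes belonging to $t$. The score of $(\mathbf X,\mathbf Y,\mathbf V)$ with respect to $r_t$ is
\[
\frac1{(1-\eta)b_t}\sum_{f\in\mathcal P_t}e_{i_f}\,g_{j_fl_f}.
\]
The score of $(Q,\mathbf Y,\mathbf V)$ is its conditional expectation. Given $V_f$, the index $i_f$ is determined by $Y_f$ and the index $l_f$ by $X_f$. Moreover $(\mathbf X,Q)$ is independent of $\mathbf Y$ given $\mathbf V$. The conditional expectation therefore just replaces $g_{j_fl_f}$ by $\bar g_f=\E[g_{j_fl_f}\mid Q,\mathbf V]$. Given $(Q,\mathbf V)$, the $e_{i_f}$ are independent with mean 0 and variance $1/(q-1)$. All cross terms vanish, and
\begin{equation}
J_t(\mathbf s)\le\frac{\E\sum_{f\in\mathcal P_t}\bar g_f^2}{(q-1)(1-\eta)^2b_t^2}.
\label{eq:score}
\end{equation}

We now charge each probe to the decoys. Fix $f$ and let $U_f=(Q,(V_{f'})_{f'\ne f})$. The flows are independent and $Q$ is a function of $\mathbf X$. Hence the law of $U_f$ given $X_f=x$ and $V_f$ is a kernel $\kappa(u|x)$ that \emph{does not depend on $V_f$}. For a group $z$ with target $t$ and $L=L_z$, put
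\[
\bar\kappa(u)=\frac1L\sum_{l=1}^L\kappa(u|x_l),\qquad
p_l(u)=\frac{\kappa(u|x_l)}{L\bar\kappa(u)},
\]
ignoring any $u$ with $\bar\kappa(u)=0$. Write $V_f=z$ for the event that $f$ is a hidden decoy of class $z$. On this event $U_f$ has law $\bar\kappa$ and $p(u)$ is the posterior law of the index of $X_f$, so
\begin{equation}
I(X_f;U_f\mid V_f=z)=\sum_u\bar\kappa(u)\sum_lp_l(u)\log(Lp_l(u)).
\label{eq:decoy}
\end{equation}
Let $F_j(u)=\sum_{l\le j}p_l(u)$. The probability that $f$ is a hidden probe of class $(z,j)$ and $U_f=u$ is
\[
(1-\eta)q\beta_{zj}\sum_{l\le j}\kappa(u|x_l)
=\frac{(1-\eta)qb_tw_z}{G_t}\,\bar\kappa(u)\lambda(j)F_j(u).
\]
On that event $l_f=j$ has conditional probability $p_j/F_j$, and so $\bar g_f=(jp_j/F_j-1)/(j-1)$. Sum over $j$, $u$ and $z$, and use Lemma~\ref{lem:nested}, (\ref{eq:decoy}) and $\Pr(V_f=z)=(1-\eta)w_z$. This gives
\begin{multline*}
\E[\bar g_f^2;\,f\in\mathcal P_t]\\
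\le\frac{qb_t}{G_t}\sum_{z:\,t(z)=t}\Pr(V_f=z)\,I(X_f;U_f\mid V_f=z).
\end{multline*}
Substituting in (\ref{eq:score}) and summing over $t$,
\[
\sum_tb_tG_tJ_t(\mathbf s)\le\frac{q}{(q-1)(1-\eta)^2}\sum_fI(X_f;U_f\mid V_f).
\]
By independence of the flows, $I(X_f;U_f|V_f)=I(X_f;Q|\mathbf V)$. The $X_f$ are independent given $\mathbf V$, so these terms sum to at most $I(\mathbf X;Q|\mathbf V)\le M$.
\end{IEEEproof}

\subsection{From Information to Error}

We use the van Trees inequality~\cite{GL}. Suppose an observation takes finitely many values, with probabilities that are positive and smooth in $s\in[-a,a]$, and has Fisher information $J(s)$. If $s$ has the prior density $a^{-1}\cos^2(\pi s/2a)$, then every estimator satisfies $\E(\hat s-s)^2\ge(\E J(s)+\pi^2/a^2)^{-1}$.

\begin{cor}
\label{cor:design}
For every design for $\vth$ and every demand $\vnu$,
\[
\Psi(\vth,\vnu)\ge\Big(1-\frac1q\Big)\sum_{t\in T}\nu_t\,\frac{b_t}{\theta_t}\,G_t .
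\]
\end{cor}
\begin{IEEEproof}
Let an $M$-bit monitor satisfy (\ref{eq:goal}), and take $0<\eta<\min(\rho,1)$. Give the $s_t$ independent priors as above, with $a=\eta b_t$. By (\ref{eq:local}), the guarantee (\ref{eq:goal}) applies to each $\vth(\mathbf s)$, and estimating $\theta_t(\mathbf s)$ amounts to estimating $s_t$ once the other coordinates are fixed. Apply the van Trees inequality conditionally on those coordinates, $\omega$ and $\mathbf O$, and average by Jensen's inequality. The result is
\[
n\nu_t/\theta_t\le\E J_t(\mathbf s)+\pi^2/(\eta b_t)^2 .
\]
Multiply by $b_tG_t$, sum over $t$, and use Theorem~\ref{thm:fisher}:
\begin{equation}
n\sum_t\frac{\nu_tb_tG_t}{\theta_t}\le\frac{qM}{(q-1)(1-\eta)^2}+\frac{\pi^2}{\eta^2}\sum_t\frac{G_t}{b_t}.
\label{eq:finite}
\end{equation}
Divide by $n$, let $n\to\infty$, and then let $\eta\to0$.
\end{IEEEproof}

\begin{rem}
Inequality (\ref{eq:finite}) holds for finite $n$ and does not involve $N$. A sketch cannot evade it by drawing a little information from each of a very large number of flows.
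\end{rem}

\section{Comparisons}
\label{sec:compare}

We now choose designs for which Corollary~\ref{cor:design} meets the bounds of Section~\ref{sec:methods}. Two elementary facts are needed.

First, $\vth$ is a mixture of uniform laws. Sort its entries as $\theta_{(1)}\ge\dots\ge\theta_{(W)}$, and put $\theta_{(W+1)}=0$ and $a_m=m(\theta_{(m)}-\theta_{(m+1)})$. The $a_m$ sum to 1, and we consider only those $m$ with $a_m>0$. The \emph{layer} $E_m=\{k:\theta_k\ge\theta_{(m)}\}$ then has $m$ elements, and $\theta_k=\sum_{m:\,k\in E_m}a_m/m$. Every size in $E_m$ has rank at most $m$ in the sorted order, so for non-decreasing $h$,
\begin{equation}
\sum_ma_mh(m)\ge\E\,h(\mathrm{rank}\,K).
\label{eq:layers}
\end{equation}

Second, if a set $S$ is cut into at most $r$ pieces of cardinalities $L_i$, then (\ref{eq:Lambda}) and the convexity of $x\log x$ give
\begin{equation}
\sum_iL_i\Lambda(L_i)\ge|S|\max\{\log(|S|/r)-3,\,0\}.
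\label{eq:cut}
\end{equation}

\subsection{Matching Flow Sampling at Every Size}

The following is our main result. It makes no assumption on the shape of the distribution.

\begin{thm}
\label{thm:entropy}
There is an absolute constant $C$ such that for every $W$ and every $\vth$ with positive entries,
\[
|\Psi(\vth,\one)-H|\le C\log(2+H).
\]
\end{thm}
\begin{IEEEproof}
The upper bound is Proposition~\ref{prop:coded}. Let $q=\lceil H\rceil+4$. If $W<8q^2$ then $H\le\log(8q^2)$ and the lower bound is trivial. Otherwise put $D=\lfloor W/(8q^2)\rfloor\ge W/(16q^2)$.

The interval $I=\{k\in[W]:k>W/2\}$ has at least $4q^2D$ elements. Take a single target $t$ that minimizes $\theta_k$ over $I$, with $b_t=\theta_t$ and $D_t=D$. On one side of $t$ there is room for a zone $A\subseteq I$ of $qD$ sizes.

Let $E'_m=E_m\setminus A$ if $t\in E_m$, and $E'_m=E_m$ otherwise. A layer containing $t$ contains all of $I$. Hence $|E'_m|\ge(1-1/q)m$, and we have removed mass exactly $\theta_t$ from each size in $A$. Divide $[W]$ into $\lceil W/D\rceil\le17q^2$ intervals of at most $D$ sizes, and cut each $E'_m$ accordingly. Make each nonempty piece $S$ a group of weight $a_m|S|/m$. Then (\ref{eq:design}) holds, and by (\ref{eq:cut}) and (\ref{eq:layers}),
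\[
G_t\ge(1-1/q)\big(\E\log\mathrm{rank}\,K-\log(34q^2)-3\big).
\]
Since $\sum_{x\ge1}x^{-1-1/q}\le1+q$, Gibbs' inequality gives
\[
H\le(1+1/q)\,\E\log\mathrm{rank}\,K+\log(1+q).
\]
Corollary~\ref{cor:design} now yields $\Psi(\vth,\one)\ge(1-1/q)^3H-C\log q$, and $H/q\le1$.
\end{IEEEproof}

Writing down the sizes of $n$ flows takes $nH$ bits. The theorem says that asking only for their histogram saves nothing to leading order. The proof uses the accuracy of the monitor at just one size.

\subsection{Arbitrary Demands}

An operator may care more about some sizes than others. For non-increasing distributions, which include truncated power laws and geometric laws, we can describe the whole tradeoff.

\begin{thm}
\label{thm:region}
There is an absolute constant $C$ such that for every non-increasing $\vth$ and every demand $\vnu$, with $\Phi=\Phi(\vth,\vnu)$ as in (\ref{eq:Phi}),
\[
|\Psi(\vth,\vnu)-\Phi|\le C\log(2+\Phi).
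\]
\end{thm}
\begin{IEEEproof}
The upper bound is Proposition~\ref{prop:capped}. Let $q=\lceil\Phi\rceil+4$. Let $t_1$ maximize $\nu_k$ over $[W]$, and while $2t_i\le W$ let $t_{i+1}$ maximize $\nu_k$ over $k\ge2t_i$. For each $k$, the first $i$ with $k<2t_i$ has $\nu_{t_i}\ge\nu_k$. Let $T$ consist of those $t_i$ that are at least $q^2$, and put $h(x)=\max_{t\in T}\nu_t\log\min(x,t)$, with $h=0$ if $T$ is empty. Then
\begin{equation}
\varphi(x)\le h(x)+\log(2q^2).
\label{eq:sparse}
\end{equation}
If $T$ is empty this already proves the bound, so suppose it is not.

For $t\in T$ take $b_t=\theta_t$, $D_t=\lfloor t/q^2\rfloor$ and $A_t=\{t-qD_t+1,\dots,t\}$. We have $|A_t|\le t/q$ and successive targets at least double, so the zones are disjoint. The layers are $E_m=[m]$. Let $E'_m$ be $[m]$ with the zones of all targets $t\le m$ removed. This removes mass exactly $\theta_t$ from each size in $A_t$, and $|E'_m|\ge(1-2/q)m\ge m/2$.

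For each $m$ choose a target $t$ attaining the maximum in $h(m)$. Cut $E'_m$ along $r=\lceil m/D_t\rceil$ intervals of at most $D_t$ sizes. Make each nonempty piece $S$ a group with target $t$ and weight $a_m|S|/m$. This is a design, and
\[
|E'_m|/r\ge\min(m,D_t)/4\ge\min(m,t)/(8q^2).
\]
By (\ref{eq:cut}),
\[
\sum_t\nu_tG_t\ge(1-2/q)\sum_ma_m\big(h(m)-\log(8q^2)-3\big).
\]
Here we may take $\mathrm{rank}\,K=K$. From (\ref{eq:layers}), (\ref{eq:sparse}) and Corollary~\ref{cor:design} we get $\Psi(\vth,\vnu)\ge(1-3/q)\Phi-C\log q$, and $\Phi/q\le1$.
\end{IEEEproof}

If only size $k$ matters then $\Phi=\E\log\min(K,k)$. When this is large, the least mean squared error attainable for $\theta_k$ with a large memory $M$ is, to leading order,
\[
\frac{\theta_k\,\E\log\min(K,k)}{M}.
\]
Although only flows of size $k$ are of interest, every flow is paid for, because any flow that has not yet passed $k$ packets may end there. For the uniform distribution, $\theta_W$ alone costs as much, to leading order, as the entire distribution.

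\subsection{Small Entropy and Irregular Shapes}

The error terms above dominate when $H$ or $\Phi$ is small. The next result covers that range. It also allows the bumps found in measured distributions.

\begin{thm}
\label{thm:small}
(i) Let $\vth$ be arbitrary, and let $A\subseteq[W]$ be an interval of four sizes with endpoint $t$. Then
\[
\Psi(\vth,\vnu)\ge\frac{\nu_t}{23}\cdot\frac{\min_{k\in A}\theta_k}{\theta_t}\sum_{k<W}\min(\theta_k,\theta_{k+1}).
\]
For non-increasing $\vth$ and $t\ge4$ this gives $\Psi(\vth,\vnu)\ge\nu_t(1-\theta_1)/23$.

(ii) Let $W\ge6$ and $\xi\ge1$. Suppose that $\mu_k/\xi\le\theta_k\le\xi\mu_k$ for all $k$, where $\vmu$ is a non-increasing distribution with $\mu_6\ge\mu_1/\xi$. Then for every $\vnu$,
\[
c_\xi(1+\Phi(\vth,\vnu))\le\Psi(\vth,\vnu)\le C(1+\Phi(\vth,\vnu)),
\]
where $c_\xi>0$ depends only on $\xi$.
\end{thm}
\begin{IEEEproof}
(i) Take $q=D_t=2$, the zone $A$ and $b_t=\frac12\min_A\theta_k$. For each $k<W$ take the group $\{k,k+1\}$ with weight $\frac12\min(\theta_k,\theta_{k+1})$. The zone and the groups each use at most half of any $\theta_k$. Corollary~\ref{cor:design} gives the constant $0.35/8>1/23$.

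(ii) The upper bound follows from Proposition~\ref{prop:capped}. Apply (i) at a size with $\nu_t=1$, taking $A$ to the left of $t$ if $t\ge4$ and to the right otherwise. Then $\min_A\theta_k/\theta_t\ge\xi^{-3}$, and the sum is at least $(1-\mu_1)/\xi\ge1/(\xi^2+\xi)$. So $\Psi$ is bounded below by a positive function of $\xi$.

Next take the design for $\vmu$ in the proof of Theorem~\ref{thm:region}, and divide its weights and heights by $\xi$. This is a design for $\vth$, and it gives $\Psi(\vth,\vnu)\ge\xi^{-3}(\Phi(\vmu,\vnu)/2-C)$. Since $\Phi(\vmu,\vnu)\ge\Phi(\vth,\vnu)/\xi$, a suitable average of the two bounds proves the claim.
\end{IEEEproof}

\noindent\textbf{Summary:} When memory is the constraint, sketching has no first-order advantage over sampling. Coded FS attains the leading term of the price for the uniform demand at every distribution. Capped FS attains it for every demand at every non-increasing distribution, and stays within a constant factor of optimal under the conditions of Theorem~\ref{thm:small}(ii).

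\section{Streams without Protocol Information}
\label{sec:profile}

We now turn to the usual streaming model. The input is an arbitrary sequence of bare keys from a universe of size $u$. The number $N$ of distinct keys is unknown, and stored hash functions are charged to memory. Let $\phi_k$ be the number of keys that occur exactly $k$ times. The task is to output, with probability at least $9/10$, estimates satisfying
\begin{equation}
\sum_{k=1}^\tau|\hat\phi_k-\phi_k|\le\varepsilon N.
\label{eq:profile}
\end{equation}
Chen, Indyk and Woodruff~\cite{CIW} showed that $O(\varepsilon^{-2}+\log u)$ bits suffice when $\tau$ is constant, and that the dependence on $\varepsilon$ is optimal. They asked for the complexity when $\tau$ grows.

\begin{thm}
\label{thm:profile}
There is an $\varepsilon_0>0$ such that for all $\tau\ge3$, $0<\varepsilon\le\varepsilon_0$ and $u\ge\tau/\varepsilon^2$, the one-pass space complexity of (\ref{eq:profile}) is
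\[
\Theta\big(\varepsilon^{-2}\tau\log\tau+\log u\big)
\]
bits, with absolute constants.
\end{thm}

The proof is in Appendix~\ref{app:profile}. The answer has the same form as Theorem~\ref{thm:entropy}: FS needs about $\tau/\varepsilon^2$ flows, and no algorithm avoids paying $\log\tau$ bits for each. Since the guarantee (\ref{eq:profile}) may fail with constant probability, we prove the lower bound directly rather than through mean squared error.

\section{Conclusions and Future Work}
\label{sec:conc}

We have compared flow sampling with every one-pass algorithm using the same memory. The cost of matching one sampled flow is the entropy of the flow size distribution, up to a term logarithmic in that entropy. For non-increasing distributions the formula (\ref{eq:Phi}) gives the cost of any list of per-size variances. Protocol information, unlimited computation and biased estimation do not lower these costs.

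Some questions remain. Our leading constants are exact only as $H$ or $\Phi$ grows, and the exact price at a fixed distribution is unknown. The lower bounds rely on the monitor having to cope with pauses inside flows, so a reliable model of packet timing might reduce the price. We have measured the error in individual frequencies, and aggregates can be much cheaper, as the mean flow size shows. Finally, we have not charged for time. It would be useful to attain the upper bounds with a few memory accesses per packet and an efficient decoder.

\appendices

\section{The Measurement Methods}
\label{app:methods}

We take $\rho=\alpha$. An event is \emph{likely} if it fails with probability $e^{-\Omega(n)}$, uniformly in $N\ge3n$, in $\vth'$ and in the interleaving. By Bernstein's inequality, a sum of independent, nonnegative, uniformly bounded variables with mean $O(n)$ is likely to be at most its mean plus $n$. In particular, it is likely that at most $4n$ flows are sampled.

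Both proofs encode a non-decreasing list of cell indices by its gaps. A gap $g\ge0$, with one bit to announce the entry, takes at most $2\log(g+1)+2$ bits in the Elias code. Since $\log x\le x$, this is at most $2\log(1/\alpha)+2\alpha g+3$. The gaps sum to at most $B$, so a list of at most $4n$ entries takes at most $Cn\log(1/\alpha)$ bits.

\subsection{Proof of Proposition~\ref{prop:coded}}

Describe the final vector $\mathbf v$ by listing the sampled flows in order of cell, writing size $k$ in a prefix code of length $\lceil\log(1/\theta_k)\rceil$. The mean total length of the size codewords is at most $\alpha B((1+\alpha)H+1)$. As $(1+4\alpha)(1+\alpha)\le1+6\alpha$, the description is likely to have length at most
\[
\ell=n\big((1+6\alpha)H+C\log(1/\alpha)\big).
\]
At most $2^{\ell+1}$ vectors have such a description, and their entries are at most $W\ell$. Choose a prime $P>W\ell$ with $P=O(W\ell)$, so that they remain distinct modulo $P$. Let $\mathbf A$ be uniform over $\mathbb F_P$ with $m=\lceil(\ell+1+n)/\log P\rceil$ rows, independent of $\mathbf v$. The probability that another of these vectors has the same image as $\mathbf v$ is at most $2^{\ell+1}P^{-m}\le2^{-n}$.

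Thus $\mathbf v$, and with it every $C_k$, is likely to be recovered from a state of $\ell+n+O(\log P)$ bits. Take $\alpha=1/(4+H)$ and apply Lemma~\ref{lem:front}.

\subsection{Proof of Proposition~\ref{prop:capped}}

The state lists the nonempty cells, each with a bit saying whether it is live. A live count $x$ is written in a prefix code of length at most $(1+\alpha)\log x+\log(1+1/\alpha)+1$. Such a code exists because $\sum_xx^{-1-\alpha}\le1+1/\alpha$.

Let $x_f(j)$ be the number of packets of flow $f$ among the first $j$ of the stream. Let $Z_j$ be the sum of $\log x_f(j)$ over the flows with $x_f(j)\ge1$ that are hashed to a cell $c\le B_{x_f(j)}$. If at most $4n$ flows are sampled, the state at time $j$ has length at most $(1+\alpha)Z_j+Cn\log(1/\alpha)$.

Condition on the stream, with flow sizes $K_f$. For $x\le K_f$ we have $\bar\nu_x\log x\le\varphi(K_f)$. So for every $j$,
\[
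\E Z_j\le(1+4\alpha)\frac nN\sum_f\varphi(K_f)+\log W .
\]
By Hoeffding's inequality it is likely that $N^{-1}\sum_f\varphi(K_f)\le(1+\alpha)\Phi+1$. Assume this. The stream has at most $NW$ packets, so it splits into at most $W$ segments of at most $N$ packets. At the start of each segment, $Z_j$ is likely to be at most its mean plus $n$. The number of sampled packets in a segment is a sum over flows of independent variables in $[0,W]$, with mean at most $3n$. It is therefore likely to be at most $4n$. Each sampled packet raises $Z_j$ by at most 1.

It is thus likely that the state never exceeds $n((1+C\alpha)\Phi+C\log(1/\alpha))$ bits. If it would, the monitor enters a failure state and outputs zero. Take $\alpha=1/(4+\Phi)$ and apply Lemma~\ref{lem:front}.

\section{Proof of Theorem~\ref{thm:profile}}
\label{app:profile}

\subsection{The Lower Bound}

Let $L=\lceil\tau/2\rceil$ and $N=\lfloor10^{-6}L/\varepsilon^2\rfloor$. Key $f\in[N]$ occurs $X_f$ times before a pause and $Y_f$ times after it. Here $\mathbf X$ and $\mathbf Y$ are independent and uniform on $[L]^N$ and $\{0,\dots,L-1\}^N$. All sizes lie in $[\tau]$. Hence (\ref{eq:profile}) gives an estimate, with $\ell_1$ error at most $\varepsilon N$, of the histogram $\psi(\mathbf X,\mathbf Y)$ of the sizes modulo $L$.

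Fix the random bits used in each of the two phases so that the success probability over $(\mathbf X,\mathbf Y)$ is at least $9/10$. Let $Q$ be the state at the pause. Draw $\mathbf X'$ from the law of $\mathbf X$ given $Q$, conditionally independently of $(\mathbf X,\mathbf Y)$. The inputs $(\mathbf X,\mathbf Y)$ and $(\mathbf X',\mathbf Y)$ have the same law and give the same output. So $\Delta=\psi(\mathbf X,\mathbf Y)-\psi(\mathbf X',\mathbf Y)$ satisfies
\begin{equation}
\Pr(\|\Delta\|_1>2\varepsilon N)\le1/5.
\label{eq:close}
\end{equation}

Condition on $\mathbf X$ and $\mathbf X'$, and suppose that they differ in $d\ge N/10$ coordinates. Each entry $\Delta_a$ is a sum of $d$ independent variables which take each of the values $\pm1$ with probability $1/L$ and are otherwise zero. Its variance is $v^2=2d/L\ge N/(5L)$. The Berry--Esseen theorem gives
\[
\Pr(|\Delta_a|\le v/40)\le0.02+2/v\le0.05
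\]
if $\varepsilon_0$ is small enough. By Markov's inequality, with probability at least $9/10$, at least half of the $L$ entries exceed $v/40$ in absolute value. In that case $\|\Delta\|_1\ge\sqrt{NL/5}/80>2\varepsilon N$.

Comparison with (\ref{eq:close}) gives $\Pr(d\ge N/10)\le2/9$, and so $\E d\le N/3$. Let $h_2$ be the binary entropy function. Fano's inequality in each coordinate, together with concavity, yields
\begin{align*}
H(\mathbf X|Q)&=H(\mathbf X|Q,\mathbf X')\le\sum_fH(X_f|X'_f)\\
&\le N\big(h_2(\tfrac13)+\tfrac13\log(L-1)\big)\le0.92\,N\log L.
\end{align*}
The state therefore needs $0.08N\log L=\Omega(\varepsilon^{-2}\tau\log\tau)$ bits.

The term $\log u$ follows by the standard reduction from equality~\cite{AMS}. Take $2^{\Omega(u)}$ subsets of the universe with pairwise symmetric differences of at least $u/4$, and feed two of them in succession. Then $\phi_1=0$ if they are equal and $\phi_1\ge u/4$ otherwise. Testing equality on this family with private randomness takes $\Omega(\log u)$ bits.

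\subsection{The Upper Bound}

The algorithm follows the plan of~\cite{CIW}: sample keys by level, hash them to counters, and invert the collisions. We perform the inversion by taking the logarithm of a generating function, which gives error bounds uniform in $\tau$.

\emph{The data structure.} Let $B$ be the least power of two above $C_1\tau/\varepsilon^2$, for a large constant $C_1$. Replace each key by $B$ distinct copies. This scales $\phi$ and $N$ equally, so we may assume $B\le N\le uB$. Using $O(\log u)$ bits, compute an estimate $\tilde N$ which lies in $[N,2N]$ with probability $0.99$~\cite{KNW}.

Independently, give the keys pairwise independent levels with $\Pr(\text{level}\ge j)=2^{-j}$ for $0\le j\le\lceil\log(uB)\rceil$. Assign cells by a pairwise independent map to $[B^3]$, followed by an $r$-wise independent map to $[B]$, where $r=\lceil C\log B\rceil$. The seeds take $O(\log u+\log^2B)$ bits.

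Maintain a threshold, initially 0. For each cell, and each level at or above the threshold, count the occurrences, saturating at $\tau+1$. Store one delimiter per cell. Store each nonzero counter in a fixed width of $O(\log\tau)$ bits, together with its level minus the threshold in unary. Whenever the total exceeds $C_2B\log\tau$ bits, raise the threshold and discard the lowest level.

At the end let $j$ be the least integer with $2^{-j}\tilde N\le B/32$. Condition on $\tilde N\in[N,2N]$, so that $2^j\le128N/B$. Call the keys of level at least $j$ \emph{sampled}. Their number $s$ has mean at most $B/32$. The encoding with threshold $j$ only grows with time, and its expected final length is $O(B\log\tau)$. For large $C_2$, with probability $0.99$ the threshold therefore never passes $j$.

With probability $1-O(1/B)$ we have $s\le B/16$, and the map to $[B^3]$ is injective on the sampled keys. Let $\phi'_k$ count the sampled keys of size $k$. By pairwise independence and the Cauchy--Schwarz inequality,
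\begin{equation}
\E\sum_{k\le\tau}|\phi'_k-2^{-j}\phi_k|\le\sqrt{\tau B}.
\label{eq:sample}
\end{equation}

\emph{The inversion.} Condition on a sample and a map to $[B^3]$ as above. We work in $\mathbb R[y]/(y^{\tau+1})$ with the $\ell_1$ norm of the coefficients, which is submultiplicative. Let $n_c$ be the total count of the sampled keys in cell $c$, and let $K_f$ be their sizes. Put
\[
\hat\Gamma=\frac1B\sum_cy^{n_c},\qquad
\Gamma=\prod_{f\text{ sampled}}\Big(1+\frac{y^{K_f}-1}B\Big).
\]
Saturation does not affect $\hat\Gamma$. The algorithm outputs the coefficients of $y,\dots,y^\tau$ in $2^jB\ln\hat\Gamma$. A precision of $O(\log B)$ bits per coefficient suffices, which is within the space bound.

We have $\|\Gamma-1\|_1\le e^{1/8}-1<1/4$. The power series of the logarithm shows that it is 2-Lipschitz within distance $1/2$ of 1, and that $\|\ln(1+a)-a\|_1\le\|a\|_1^2$ there. So if $\|\hat\Gamma-\Gamma\|_1\le1/4$,
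\begin{equation}
\Big\|B\ln\hat\Gamma-\sum_f(y^{K_f}-1)\Big\|_1\le2B\|\hat\Gamma-\Gamma\|_1+1.
\label{eq:invert}
\end{equation}
For $k\ge1$, the coefficient of $y^k$ in the sum over $f$ is $\phi'_k$.

Suppose first that the cells are assigned fully independently. Then $\E\hat\Gamma=\Gamma$. Moving one key changes $\hat\Gamma$ by at most $4/B$ in norm, so the Efron--Stein inequality gives $\E\|\hat\Gamma-\Gamma\|_2^2\le8s/B^2\le1/B$.

To pass to $r$-wise independence, write $\|\hat\Gamma-\Gamma\|_2^2$ as the average over $c,c'$ of $\langle y^{n_c}-\Gamma,\,y^{n_{c'}}-\Gamma\rangle$. Each term is a function $g(\mathcal A)$, with $|g|\le4$, of the set $\mathcal A$ of key-cell pairs realized in these cells. M\"obius inversion gives $g(\mathcal A)=\sum_{\mathcal T\subseteq\mathcal A}\tilde g(\mathcal T)$ with $|\tilde g(\mathcal T)|\le4\cdot2^{|\mathcal T|}$. The part of the sum with $|\mathcal T|<r$ has the same mean under $r$-wise and full independence. It equals $g(\mathcal A)$ if $|\mathcal A|<r$. Otherwise it differs from $g(\mathcal A)$ by at most
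\[
4+4\sum_{i<r}2^i\binom{|\mathcal A|}i\le4\cdot3^r\binom{|\mathcal A|}r,
\]
since $\binom{|\mathcal A|}i\le\binom{|\mathcal A|}r\binom ri$. Under either law $\E\binom{|\mathcal A|}r\le(2s/B)^r\le8^{-r}$. The two means of $g$ thus differ by at most $8(3/8)^r\le1/B$.

It follows that $\E\|\hat\Gamma-\Gamma\|_1\le\sqrt{2(\tau+1)/B}$. Apply Markov's inequality to this bound and to (\ref{eq:sample}), each with failure probability $0.01$. By (\ref{eq:invert}), the total error is then $O(2^j\sqrt{\tau B})=O(N\sqrt{\tau/B})$, which is at most $\varepsilon N$ for large $C_1$. The failure probabilities add up to $0.04+O(1/B)<1/10$.

\end{document}
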